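\documentclass[11pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarkintro}{Remark}
\newtheorem{exampleintro}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
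\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\DeclareMathOperator{\CAT}{CAT(0)}
\DeclareMathOperator{\Cent}{(Cent)}
\DeclareMathOperator{\CMin}{CombiMin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pc}{Pc}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title[Short sequences of cyclic shifts in Coxeter groups]{Short sequences of cyclic shifts in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group of finite rank. We prove that an element of $W$ which is not of minimal length in its conjugacy class can be shortened by a number of cyclic shifts that depends only on $W$. We also show that two conjugate elements of length at most $n$ are related by $O(\log n)$ cyclic permutations of reduced words and $O(1)$ conjugations by longest elements of finite parabolic subgroups; the logarithm cannot be improved in general. It follows that the conjugator length function of $W$ is at most linear, and that the conjugacy geodesics of $W$ form a regular language. Along the way, we find that the straightness of an element can be tested on a single power, with an exponent depending only on $W$.
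\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. The theorem of Matsumoto and Tits solves the word problem in $W$ by means of elementary moves on words. Its analogues for the conjugacy problem involve the following moves on elements $w\in W$.
\begin{itemize}
\item A {\bf cyclic shift} replaces $w$ by $sws$, where $s\in S$ and $\ell(sws)\leq\ell(w)$. We write $w\to w'$ if a sequence of cyclic shifts leads from $w$ to $w'$.
\item A {\bf rotation} replaces $w=uu'$, where $\ell(w)=\ell(u)+\ell(u')$, by $u'u$. This is a cyclic permutation of a reduced expression of $w$ by any number of letters. Cyclic shifts are the rotations by at most one letter, in either direction.
\item A {\bf flip} conjugates $w$ by the longest element of a finite standard parabolic subgroup that $w$ normalises.
\end{itemize}
We call $w$ {\bf cyclically reduced} if it is of minimal length in its conjugacy class, and {\bf straight} if $\ell(w^n)=n\ell(w)$ for all $n\geq 1$.

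In \cite[Theorem~A]{Mar14}, T.~Marquis showed that rotations suffice to connect conjugate cyclically reduced elements of infinite order with property $\Cent$, which means that they centralise each finite parabolic subgroup they normalise. The qualitative theory has since been completed. Extending results of Geck and Pfeiffer \cite{GP93} for finite groups and of He and Nie \cite{HN14} for affine groups, Marquis proved in \cite{Mar21} that cyclic shifts lead from any element of any Coxeter group to a cyclically reduced one. In \cite{Mar25} he determined the cyclic shift classes of cyclically reduced elements in a conjugacy class, and showed that a bounded number of flips connects them.

These theorems give no estimate for the number of cyclic shifts involved, and the obvious bound, namely the number of conjugates of $w$ of length at most $\ell(w)$, can be exponential in $\ell(w)$. The purpose of this paper is to prove bounds of the optimal order of magnitude, with no hypothesis on $W$ or on $w$. Our first theorem says that the length can never be stuck for long.

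\begin{thmintro}\label{thm shorten}
There is a constant $K=K(W,S)$ such that every $w\in W$ which is not cyclically reduced can be made shorter by at most $K$ cyclic shifts. In particular, some cyclically reduced conjugate $w'$ of $w$ is reached after at most $K(\ell(w)-\ell(w'))/2$ cyclic shifts.
\end{thmintro}

Since a cyclic shift lowers the length by at most $2$, the last bound is optimal up to the factor $K$. Our second theorem counts rotations, which are the moves used in \cite{Mar14}. Far fewer of them are needed.

\begin{thmintro}\label{thm rotations}
There is a constant $K=K(W,S)$ with the following properties.
\begin{itemize}
\item[(1)] Every $w\in W$ can be transformed into a cyclically reduced element by at most $K\log(\ell(w)+2)$ rotations.
\item[(2)] If $w$ is cyclically reduced and $w\to w'$, then $w'$ is obtained from $w$ by at most $K$ rotations.
\end{itemize}
\end{thmintro}

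Together with the bound on flips from \cite{Mar25}, this gives a quantitative cyclic version of Matsumoto's theorem.

\begin{corintro}\label{cor conjugacy}
There is a constant $K=K(W,S)$ such that the following holds for any two conjugate elements $u_1,u_2\in W$ of length at most $n$, where $n\geq 2$.
\begin{itemize}
\item[(1)] Some element can be reached from each of $u_1$ and $u_2$ by at most $K$ flips and $K\log n$ rotations. The same is true with $Kn$ cyclic shifts in place of the rotations.
\item[(2)] No flip is needed in {\rm (1)} if $u_1$ has property $\Cent$ or is conjugate to a straight element.
\item[(3)] There is some $v\in W$ with $u_2=v\inv u_1v$ and $\ell(v)\leq Kn$.
\end{itemize}
\end{corintro}

Statement (3) says that the conjugator length function of $W$ is at most linear (see \cite{BRS26} for a survey of this invariant). This is optimal whenever $W$ is infinite, as one sees from long reflections. For comparison, the general bound for $\CAT$ groups is exponential \cite[III.$\Gamma$.1]{BH99}, and Krammer's solution of the conjugacy problem in $W$ runs in cubic time \cite{Kra09}.

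Theorem~\ref{thm shorten} is proved in Section~\ref{section shorten}, and Theorem~\ref{thm rotations} and Corollary~\ref{cor conjugacy} in Section~\ref{section rotations}.

\begin{exampleintro}\label{example rank}
The constant in Theorem~\ref{thm shorten} cannot be bounded in terms of $|S|$. Let $q\geq 2$ and $W=\la s,t,u \mid s^2,t^2,u^2,(st)^{2q-1}\ra$. Write the alternating word in $s,t$ of length $2q$ as $yx$, with $x$ and $y$ of length $q$, and set $w=xuy$. Then $w$ is conjugate to the shorter element $uyx$. However, each of the first $q-1$ cyclic shifts can only carry one letter from one end of the word to the other, and leaves it reduced. Hence $K\geq q$.
\end{exampleintro}

\begin{exampleintro}\label{example log}
The logarithm in Theorem~\ref{thm rotations}(1) is necessary. Let $W$ be of type $\tilde G_2$, and let $w$ turn the plane by $\pi/3$ about a special vertex $0$. If $x$ is a point of an alcove $v$, then $\ell(v\inv wv)$ is comparable to $|x|$, up to an additive constant. Some wall has a unit normal $e$ making an angle at most $\pi/4$ with both $x$ and $wx$. Every alcove on a minimal gallery from $v$ to $wv$ therefore lies in a half-plane $\la e,\cdot\ra\geq |x|/\sqrt2-c$, where $c$ is a constant. So the number of rotations needed to make $v\inv wv$ cyclically reduced is at least of the order of $\log\ell(v\inv wv)$.
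\end{exampleintro}

\begin{remarkintro}
The proof of Theorem~\ref{thm shorten} is by compactness and yields no closed formula for $K$. The least admissible $K$ can nevertheless be computed from the Coxeter matrix (see Remark~\ref{remark computable}).
\end{remarkintro}

Theorem~\ref{thm shorten} shows that being cyclically reduced can be checked using conjugators of bounded length. There is a parallel statement for straight elements, which were characterised in \cite[Theorem~D]{Mar14} by a condition on their whole cyclic shift class. Let $d$ be the largest number of pairwise crossing walls of $W$. It is finite, being the dimension of the Niblo--Reeves cube complex \cite{NR03}.

\begin{propintro}\label{prop straight}
An element $w\in W$ is straight if and only if $\ell(w^{d+1})=(d+1)\ell(w)$.
\end{propintro}

\begin{corintro}\label{cor regular}
The reduced expressions of the cyclically reduced elements of $W$ form a regular language, and so do those of the straight elements. Both sets of elements have a rational growth series.
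\end{corintro}

The first of these languages is known as the language of conjugacy geodesics. Its regularity was known for right-angled Coxeter groups \cite{CH14} and for hyperbolic groups (see \cite{CHHR16}). Proposition~\ref{prop straight} and Corollary~\ref{cor regular} are proved in Section~\ref{section straight}.

\begin{remarkintro}
The proofs use several earlier ideas. We count the walls separating $v$ from $wv$ one $\la w\ra$-orbit at a time, which goes back to Krammer's even and odd roots \cite{Kra09}. The iteration of $1+tw$ in Section~\ref{section signs} is a discrete relative, in the Tits cone, of the gradient flow of He and Nie \cite{HN12,HN14}; its effect on sign changes is in the spirit of the classical Sturm--Hurwitz theorem. Passing to midpoints in the Davis complex is the key step of \cite[Proposition~3.4]{Mar14}, and grouping chambers according to the walls parallel to an axis is the method of \cite{Mar25}. The lattice arguments with positive conjugators are standard in Garside theory \cite{Garside}. What we add are the estimates, and a way of replacing a long sequence of cyclic shifts by a bounded one with the same effect on finitely many walls.
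\end{remarkintro}

\section{Preliminaries}

Throughout the paper $S$ is finite and nonempty. Unless stated otherwise, a \emph{constant} depends only on $(W,S)$. For general facts on Coxeter groups we refer to \cite{AB08} and \cite{BB05}.

\subsection{Roots and walls}
Let $V$ be the geometric representation of $W$, with invariant form $(\cdot,\cdot)$, simple roots $\alpha_s$ ($s\in S$) and root system $\Phi$. We identify chambers with elements of $W$. A root $\alpha$ defines the {\bf half-space} $H_\alpha=\{v\in W \mid v\inv\alpha>0\}$ and the {\bf wall} $\partial\alpha=\partial(-\alpha)$. We write $\NNN(g)$ for the set of walls separating $1$ from $g$, so that $|\NNN(g)|=\ell(g)$. An element $u$ is a {\bf prefix} of $g$ if $\NNN(u)\subseteq\NNN(g)$, that is, if $\ell(g)=\ell(u)+\ell(u\inv g)$.

The {\bf interval} $[v,v']$ is the set of chambers on minimal galleries from $v$ to $v'$. It is also the intersection of the half-spaces containing $v$ and $v'$. The rotations of $v\inv wv$ are exactly the elements $y\inv wy$ with $y\in[v,wv]$.

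Two walls $\partial\alpha$, $\partial\beta$ {\bf cross} if the four sets $H_{\pm\alpha}\cap H_{\pm\beta}$ are nonempty. The root $\alpha$ {\bf dominates} $\beta$ if $H_\beta\subseteq H_\alpha$, that is, if $g\alpha<0$ implies $g\beta<0$ for all $g\in W$. We will use the following facts.
\begin{itemize}
\item[(R1)] The walls $\partial\alpha$ and $\partial\beta$ cross if and only if $|(\alpha,\beta)|<1$. The form takes only finitely many values in $(-1,1)$ on pairs of roots \cite{BH93}.
\item[(R2)] The largest number $d\geq 1$ of pairwise crossing walls is finite \cite{NR03}.
\item[(R3)] For each $k$, only finitely many positive roots dominate at most $k$ positive roots \cite{Fu12}.
\item[(R4)] If $\alpha$ dominates $\beta$, then $\alpha-\beta$ lies in the imaginary cone: its $W$-orbit contains a nonnegative combination $\gamma$ of simple roots with $(\gamma,\alpha_s)\leq 0$ for all $s\in S$ (Dyer; Fu \cite[\S4]{Fu13}).
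\end{itemize}

Each chamber $v$ corresponds to the open cone of all $x\in V^*$ that are positive on $v\alpha_s$ for every $s\in S$. For such an $x$, we have $v\in H_\alpha$ if and only if $x(\alpha)>0$. Moreover $\inf_{\alpha\in\Phi}|x(\alpha)|>0$, because the coefficients of a positive root sum to at least $1$. The closures of these cones make up the Tits cone, which is convex.

The next lemma also follows from the much stronger results of \cite{DFHM24}.

\begin{lemma}\label{lemma prefix}
For each wall $m$ there is a number $\lambda(m)$ such that every $g\in W$ with $m\in\NNN(g)$ has a prefix $u$ with $m\in\NNN(u)$ and $\ell(u)\leq\lambda(m)$.
\end{lemma}
\begin{proof}
We use induction on the depth of $m$. If $m=\partial\alpha_s$, take $u=s$. Otherwise choose $s\in S$ such that $sm$ has smaller depth. Then $sm\in\NNN(sg)$, so $sg$ has a prefix $h$ with $sm\in\NNN(h)$ and $\ell(h)\leq\lambda(sm)$. If $\ell(sg)<\ell(g)$, take $u=sh$. If $\ell(sg)>\ell(g)$, then $s$ and $h$ are both prefixes of $sg$. Their join in the weak order is then a prefix $su$ of $sg$, where $u$ is a prefix of $g$ and $m\in\NNN(u)$. As $u$ is determined by $s$ and $h$, there are only finitely many possibilities for it.
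\end{proof}

\subsection{Parabolic subgroups}\label{subsection parabolic}
Let $\Pc(w)$ denote the smallest parabolic subgroup containing $w$. It is standard when $w$ is cyclically reduced \cite[Proposition~4.2]{CF10}. For $I\subseteq S$, let $N_I$ be the stabiliser of $\{\alpha_s\mid s\in I\}$. The normaliser of $W_I=\la I\ra$ is $W_I\rtimes N_I$, and $\ell(yn)=\ell(y)+\ell(n)$ for $y\in W_I$ and $n\in N_I$ (see \cite[Lemma~2.1]{Mar21}). If all irreducible components of $W_I$ are infinite, this normaliser is $W_I\times W_{I^\perp}$, where $I^\perp$ consists of the elements of $S\setminus I$ commuting with $I$ (see \cite{Deo82} and \cite[\S3.1]{Kra09}).

\subsection{Davis complex}\label{subsection Davis}
Let $X$ be the Davis complex of $W$, a proper $\CAT$ space on which $W$ acts properly and cocompactly. Each chamber $v$ is realised as a compact subset $|v|$ of $X$, and each half-space $H$ as a closed convex subset $|H|$. The number of walls meeting a ball of radius $1$ is bounded by a constant. If $x\in|v|$ and $x'\in|v'|$, the geodesic from $x$ to $x'$ is covered by the chambers of a minimal gallery from $v$ to $v'$ \cite[Lemma~3.1]{Mar14}.

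\subsection{Artin monoid}
Let $A^+$ be the Artin monoid of $(W,S)$, with length $|\cdot|$ and projection $b\mapsto\bar b$ onto $W$. We write $a\pre b$, and say that $a$ divides $b$, if $b\in aA^+$. The monoid is cancellative. Any two elements have a greatest common divisor $a\wedge b$, and a least common multiple $a\vee b=a(a\backslash b)$ as soon as they have a common multiple \cite{BS72}. Thus $b\pre ac$ if and only if $a\backslash b$ exists and divides $c$. We also have $c(a\wedge b)=ca\wedge cb$ and
\begin{equation}\label{eq complement}
(a_1a_2)\backslash b=a_2\backslash(a_1\backslash b),\qquad a\backslash(b_1b_2)=(a\backslash b_1)\big((b_1\backslash a)\backslash b_2\big).
\end{equation}
An element $b$ is {\bf simple} if $|b|=\ell(\bar b)$. We denote the simple lift of $w\in W$ by the boldface letter $\bw$. On simple elements, $\pre$ is the prefix order.

A word representing $b$ describes a gallery starting at $1$. The number $\nu_m(b)$ of times this gallery crosses a wall $m$ depends only on $b$, and $\nu_m(ab)=\nu_m(a)+\nu_{\bar a\inv m}(b)$. The element $b$ is simple if and only if $\nu_m(b)\leq 1$ for all $m$.

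For $a\in A^+$, set $M(a)=\{b\in A^+\mid b\pre ab\}$. For $b\in M(a)$, define $a^b\in A^+$ by $b\,a^b=ab$. Then $|a^b|=|a|$, and $bc\in M(a)$ if and only if $c\in M(a^b)$. Counting crossings gives
\begin{equation}\label{eq count}
\nu_{\bar b\inv m}(a^b)=\nu_m(ab)-\nu_m(b)=\nu_m(a)+\nu_{\bar a\inv m}(b)-\nu_m(b).
\end{equation}
If $a=ca'$, then $c\in M(a)$ and $a^c=a'c$; we call this a rotation in $A^+$.

\begin{lemma}\label{lemma spelling}
Let $b\in M(a)$ with $b\pre a^r$, where $r\geq 0$ is an integer. Then $a^b$ is obtained from $a$ by $r$ rotations in $A^+$, which move $|b|$ letters in total.
\end{lemma}
\begin{proof}
Set $b_i=b\wedge a^i$, so that $b_0=1$ and $b_r=b$. We have $b_i\pre b_{i+1}\pre ab\wedge a^{i+1}=ab_i$. Hence $b_i\in M(a)$, and $b_{i+1}=b_ic_i$ with $c_i\pre a^{b_i}$.
\end{proof}

By a theorem of Dehornoy, Dyer and Hohlweg \cite{DDH15}, there is a \emph{finite} subset $\GGG\subseteq A^+$ which contains $S\cup\{1\}$, and is closed under right divisors and under least common multiples, when these exist.

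\begin{lemma}\label{lemma truncation}
For each $k$ there is some $k'$ with the following property. If $b\in M(a)$ and $c\pre b$ with $|c|\leq k$, then $c\pre b'\pre b$ for some $b'\in M(a)$ with $|b'|\leq k'$.
\end{lemma}
\begin{proof}
If $g\in\GGG$ and $s\in S$, then $s\backslash g$ is a right divisor of $s\vee g$, and so belongs to $\GGG$ when it exists. By \eqref{eq complement} it follows that, for every $e\in A^+$, the partial map $g\mapsto e\backslash g$ preserves $\GGG$ and each product set $\GGG^k$.

Let $\hd(b)\in\GGG$ be the least common multiple of the divisors of $b$ that lie in $\GGG$. Write $b=\hd(b)b_1$, and define $\hd_0(b)=1$ and $\hd_k(b)=\hd(b)\hd_{k-1}(b_1)$. We claim that $b'=\hd_k(b)$ is as required. It divides $b$ and lies in the finite set $\GGG^k$.

As $\hd(b)\pre b\pre ab$, the element $a\backslash\hd(b)$ of $\GGG$ divides $b$, hence divides $\hd(b)$. Thus $\hd(b)\in M(a)$. Then $b_1\in M(a^{\hd(b)})$, and induction on $k$ gives $\hd_k(b)\in M(a)$.

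Finally, we check by induction on $k$ that every divisor $c\in\GGG^k$ of $b$ divides $\hd_k(b)$. Write $c=gc'$ with $g\in\GGG$ and $c'\in\GGG^{k-1}$, and write $\hd(b)=ge$. Then $c'\pre eb_1$, so the element $e\backslash c'$ of $\GGG^{k-1}$ divides $b_1$, and hence $\hd_{k-1}(b_1)$. Therefore $c\pre ge\hd_{k-1}(b_1)=\hd_k(b)$.
\end{proof}

\section{Sign changes along orbits of walls}\label{section signs}

Fix $w\in W$. The {\bf sign sequence} of a root $\alpha$ at a chamber $v$ is the sequence of signs of the roots $v\inv w^i\alpha$ ($i\in\ZZ$). It changes sign between $i-1$ and $i$ exactly when $w^i\partial\alpha$ separates $v$ from $wv$. We call it {\bf monotone} if it changes sign at most once.

For a $\la w\ra$-orbit $O$ of walls, let $f_O(v)$ be the number of walls of $O$ separating $v$ from $wv$. Then
$$\ell(v\inv wv)=\sum_O f_O(v).$$
If $y\in[v,wv]$, a gallery from $y$ to $wy$ is obtained by going from $y$ to $wv$ and then from $wv$ to $wy$. Counting the walls of $O$ that it crosses, we get
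\begin{equation}\label{eq decrease}
f_O(y)\leq f_O(v)\quad\textrm{for all $O$ and all $y\in[v,wv]$.}
\end{equation}

A root, or its wall, is {\bf periodic} if its $\la w\ra$-orbit is finite. Let $O$ be the orbit of $\partial\alpha$. If $w^p\alpha=\alpha$ with $p\geq 1$, then $f_O(v)$ is $|O|/p$ times the number of sign changes in a period of length $p$. If $\alpha$ is not periodic, then $f_O(v)$ is the total number of sign changes. In that case the sign sequence has limits at $\pm\infty$, and they do not depend on $v$ because $\NNN(v)$ is finite. We call $\alpha$ {\bf forward} if these limits are $-$ at $-\infty$ and $+$ at $+\infty$. In all cases, $f_O$ attains its minimum at any chamber where the sign sequence is monotone.

Call a half-space $H$ {\bf admissible} if $w^pH\subseteq H$ or $w^pH\cap H=\emptyset$ for some $p\in\{1,\dots,d\}$. The set of admissible half-spaces is $\la w\ra$-invariant.

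\begin{lemma}\label{lemma admissible}
Let $v\in W$.
\begin{itemize}
\item[(1)] Every wall bounds an admissible half-space.
\item[(2)] If $H$ is admissible and $w^{i'}v\notin H$ for some $i'>i$, then $w^jv\notin H$ for some $j\in\{i,\dots,i+d\}$.
\item[(3)] A sign sequence which is not monotone has two consecutive sign changes at distance at most $d$ from one another.
\end{itemize}
\end{lemma}
\begin{proof}
Two of the walls $\partial\alpha,w\partial\alpha,\dots,w^d\partial\alpha$ do not cross. Hence $\partial\alpha$ does not cross $w^p\partial\alpha$ for some $p\in\{1,\dots,d\}$. Whichever of the four sets $H_{\pm\alpha}\cap w^pH_{\pm\alpha}$ is empty, one of $H_{\pm\alpha}$ is admissible. This proves (1).

Let $H$ be admissible, and let $\chi_i\in\{0,1\}$ be $1$ if and only if $w^iv\in H$. If $w^pH\cap H=\emptyset$, then $\chi_i\chi_{i+p}=0$ for all $i$. This gives (2), and shows that every run of $1$'s has length at most $p$. If $w^pH\subseteq H$, then $\chi_i\leq\chi_{i+p}$ for all $i$. This again gives (2), and shows that a run of $0$'s preceded by a $1$ has length less than $p$. Statement (3) follows in both cases, in view of (1).
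\end{proof}

Choose $t\in(0,1)$ such that the operator $T=1+tw$ of $V^*$ is invertible. Let $x$ be a point of an open chamber $v_0$, and suppose that no $T^rx$ ($r\geq 0$) lies on a wall. This only excludes countably many hyperplanes. By convexity of the Tits cone, $T^rx$ lies in an open chamber $v_r$. A root that is positive on $T^rx$ and on $wT^rx$ is positive on $T^{r+1}x$, so that $v_{r+1}\in[v_r,wv_r]$.

\begin{prop}\label{prop smoothing}
If $x$ is chosen outside a suitable countable union of proper subspaces of $V^*$, then for each orbit $O$ we have $f_O(v_r)=\min f_O$ for all large $r$.
\end{prop}
\begin{proof}
Let $\partial\alpha\in O$ and $a_i=x(w^i\alpha)$. Replacing $x$ by $Tx$ replaces $a$ by the sequence $(Ta)_i=a_i+ta_{i-1}$. Thus
$$(T^ra)_i=\sum_{j=0}^r\binom rj t^ja_{i-j}.$$

\emph{Case 1: $\alpha$ is not periodic.} We show that $T^ra$ is monotone in sign for large $r$. We begin with an observation: if a real sequence $a'$ satisfies $a'_i\geq c>0$ for $|i|>L$, then all terms of $T^ra'$ are positive for large $r$. Indeed, let $\mu$ be the largest of the weights $\binom rjt^j$, and let $k_r$ be the number of weights that are at least $\mu/2$. Then $k_r\to\infty$, since ratios of consecutive weights tend to $1$ at bounded distance from the largest one. The observation follows from
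$$(T^ra')_i\geq\mu\Big(\frac c2(k_r-2L-1)-\sum_{|j|\leq L}|a'_j|\Big).$$

As $\inf|a_i|>0$, this settles the case where the two limit signs agree. Otherwise we may assume that $\alpha$ is forward. Set $b=T^ra$. For $i\leq 0$, the term $b_i$ only involves the $a_j$ with $j\leq 0$. Applying the observation to $-a$ after changing the other terms, we see that for large $r$ we have $b_i<0$ for all $i\leq 0$. In the same way, $b_i>0$ for all $i\geq r$. Now let $a'_j=ja_j$. Comparing the coefficients of each $a_j$, one finds
$$(i+1)b_{i+1}-t(r-i)b_i=(T^{r+1}a')_{i+1}.$$
For large $r$ the right-hand side is positive for all $i$, by the observation. Hence $b_i>0$ implies $b_{i+1}>0$ for $0\leq i<r$, and $b$ changes sign exactly once.

\emph{Case 2: $w^p\alpha=\alpha$ with $p\geq 1$.} As $x$ ranges over $V^*$, the sequence $a$ ranges over a nonzero shift-invariant subspace $E$ of $\RR^{\ZZ/p\ZZ}$. The latter space is the direct sum of the pairwise non-isomorphic irreducible subspaces $E_h$ ($0\leq h\leq p/2$), where $E_h$ consists of the sequences $c\cos(2\pi hi/p+\varphi)$. So $E$ is the sum of some of the $E_h$. Let $h$ be the smallest index that occurs, and set $\theta=2\pi h/p$. We exclude the proper subspace of those $x$ for which $a$ has no component in $E_h$.

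The operator $T$ multiplies norms in $E_h$ by $(1+2t\cos\theta+t^2)^{1/2}$, and this factor is a positive, strictly decreasing function of $\theta\in[0,\pi]$. Up to a positive scalar, we therefore have $(T^ra)_i=\cos(\theta i+\varphi_r)+o(1)$ as $r\to\infty$, where $\varphi_r\in\pi\ZZ$ if $\theta\in\{0,\pi\}$.

We claim that $T^ra$ has exactly $2h$ sign changes per period for large $r$. This is clear if $\theta\in\{0,\pi\}$. If $0<\theta<\pi$, a sequence $\cos(\theta i+\varphi)$ without zero terms has one sign change for each zero of the cosine, hence $2h$ per period. A term close to $0$ has neighbours of opposite signs and of absolute value close to $\sin\theta$, so its own sign does not affect the count. This proves the claim.

Thus the eventual value of $f_O(v_r)$ does not depend on $x$. Since $v_0$ is arbitrary and $f_O(v_r)\leq f_O(v_0)$ by \eqref{eq decrease}, this value is $\min f_O$.
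\end{proof}

As in \cite{Mar21}, let $\CMin(w)$ be the set of chambers $v$ such that $v\inv wv$ is cyclically reduced.

\begin{corollary}\label{corollary simultaneous}
A chamber belongs to $\CMin(w)$ if and only if it minimises every $f_O$. At such a chamber, every non-periodic root has a monotone sign sequence.
\end{corollary}
\begin{proof}
Only finitely many $f_O(v_0)$ are nonzero. By \eqref{eq decrease} and Proposition~\ref{prop smoothing}, the chamber $v_r$ thus minimises all the $f_O$ at once for large $r$, and this gives the first assertion. Case~1 above shows that $\min f_O\leq 1$ for infinite $O$, whence the second.
\end{proof}

\section{Shortening by a bounded number of cyclic shifts}\label{section shorten}

In this section we prove Theorem~\ref{thm shorten}. Call $w\in W$ {\bf $k$-stable} if no sequence of at most $k$ cyclic shifts makes it shorter.

\begin{lemma}\label{lemma stable}
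Let $w$ be $k$-stable. If $b\in M(\bw)$ divides a power of $\bw$ and $|b|\leq k$, then $\bw^b$ is simple.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma spelling}, we can pass from $\bw$ to $\bw^b$ by $|b|$ one-letter rotations in $A^+$. Such a rotation of a simple element projects to a cyclic shift in $W$. The first non-simple element in the sequence would project to an element shorter than $w$.
\end{proof}

The next lemma moves prescribed wall crossings to the beginning of a gallery.

\begin{lemma}\label{lemma sliding}
For each finite sequence of walls $(m_1,\dots,m_p)$ there is a number $L$ with the following property. Let $\TTT$ be a set of walls and let $b\in A^+$. Suppose that the gallery of some word for $b$ crosses each wall outside $\TTT$ at most once, and that its successive crossings of walls of $\TTT$ are $m_1,\dots,m_p$. Then there is some $c\pre b$ with $|c|\leq L$ and $\nu_m(c)=\nu_m(b)$ for all $m\in\TTT$.
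\end{lemma}
\begin{proof}
We use induction on $p$, taking $c=1$ if $p=0$. Write $b=ub_1$, where $u$ is the initial part of the word that ends with the first crossing of a wall of $\TTT$. Then $u$ crosses no wall twice, so it is simple. By Lemma~\ref{lemma prefix}, $u=c_1u'$ with $|c_1|\leq\lambda(m_1)$ and $\nu_{m_1}(c_1)=1$. In the gallery of $c_1u'b_1$, the part corresponding to $u'$ crosses no wall of $\TTT$. So the induction hypothesis applies to $u'b_1$, the set $\bar c_1\inv\TTT$ and the sequence $(\bar c_1\inv m_2,\dots,\bar c_1\inv m_p)$. There are finitely many possibilities for this sequence, so we obtain a divisor $c_2$ of $u'b_1$ of bounded length. Take $c=c_1c_2$.
\end{proof}

Assume from now on that Theorem~\ref{thm shorten} is false. For each $k$ there is then a $k$-stable element $w_k$ that is not cyclically reduced. This property survives the passage to a subsequence. By a diagonal argument, we may assume that for every $\alpha\in\Phi$ and $i\in\ZZ$, the sequence $(w_k^i\alpha)_k$ either is eventually constant or eventually leaves every finite set. We call $\alpha$ and its wall {\bf tame} if the first alternative holds for all $i\in\ZZ$, and {\bf wild} otherwise. These notions are unchanged if we pass to a further subsequence.

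Let $U$ be the span of the tame roots. It is spanned by finitely many of them, and the eventual value of $w_k\alpha$ is tame whenever $\alpha$ is. After discarding finitely many $k$, we may thus assume that all the $w_k$ preserve $U$ and induce the same automorphism $g$ of $U$. It follows that the tame roots are exactly the roots in $U$, so that the sets of tame and of wild roots are invariant under every $w_k$. The sign sequences of a tame root do not depend on $k$. In particular, the finite set $F$ of tame walls in $\NNN(w_k)$ does not depend on $k$.

We also note that $\alpha$ is tame as soon as $(w_k^i\alpha)_k$ is eventually constant for all $i\geq 0$. Indeed, the span of these eventual values is then preserved by $w_k$ for large $k$, and $w_k$ induces on it an automorphism independent of $k$.

\begin{prop}\label{prop wild}
For all large $k$, every wild root has a monotone sign sequence at the chamber $1$ with respect to $w_k$.
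\end{prop}
\begin{proof}
Call $\alpha$ a \emph{bump of length $j\geq 1$} for $w_k$ if
$$w_k\inv\alpha<0,\qquad w_k^i\alpha>0\ \textrm{ for $0\leq i<j$},\qquad w_k^j\alpha<0.$$
Suppose that the proposition fails. By Lemma~\ref{lemma admissible}(3), infinitely many $w_k$ have a wild bump of length at most $d$. Passing to a subsequence, we may assume that for some $j$, every $w_k$ has a wild bump of length $j$ and none that is shorter.

\emph{Step 1: we may assume that the bump does not depend on $k$.} The wall of a bump lies in the finite set $\NNN(w_k)$. We can thus choose a wild bump $\alpha_k$ of length $j$ that dominates no other wild bump of length $j$. Let $0\leq i<j$, and let $w_k^i\beta$ be a positive root dominated by $w_k^i\alpha_k$. Then $\alpha_k$ dominates $\beta$, so $w_k\inv\beta$ and $w_k^j\beta$ are negative. Hence $w_k^{i'}\beta$ is a bump of length at most $j-i'$ for some $i'\in\{0,\dots,i\}$. If $\beta$ is wild, the choice of $j$ forces $i'=0$ and the length to be $j$, and so $\beta=\alpha_k$. If $\beta$ is tame, the wall of $w_k^i\beta$ belongs to $F\cup gF\cup\dots\cup g^{j-1}F$.

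Therefore $w_k^i\alpha_k$ dominates at most $j|F|+1$ positive roots. By (R3), it lies in a finite set independent of $k$. Passing to a subsequence, we may assume that $\alpha_k=\alpha$ is constant, and that $w_k^i\alpha$ is constant for $0\leq i<j$. As $\alpha$ is wild, there is a least $q\geq 0$ such that $(w_k^q\alpha)_k$ leaves every finite set, and $q\geq j$.

\emph{Step 2: the two ends of the bump can be made to collide.} Let $k$ be large, and write $w=w_k$ and $m_i=w^i\partial\alpha$. The walls $m_0,\dots,m_{q-1}$ do not depend on $k$, and $m_0,m_j\in\NNN(w)$. For $b\in M(\bw)$, set $h_i(b)=\nu_{m_i}(b)$ and $e_i(b)=\nu_{\bar b\inv m_i}(\bw^b)$. By \eqref{eq count},
\begin{equation}\label{eq ei}
e_i(b)=\nu_{m_i}(\bw)+h_{i-1}(b)-h_i(b).
\end{equation}
Suppose that $b$ divides a power of $\bw$ and that $|b|$ is bounded independently of $k$. If $k$ is large enough, then all $e_i(b)$ are at most $1$ by Lemma~\ref{lemma stable}, and $h_q(b)=0$ by the choice of $q$. We draw two conclusions.

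First, \eqref{eq ei} gives $h_{i-1}(b)\leq h_i(b)+1$, and hence
\begin{equation}\label{eq bound}
h_0(b)+\dots+h_{q-1}(b)\leq q(q+1)/2.
\end{equation}
Second, summing \eqref{eq ei} gives $e_0(b)+\dots+e_q(b)\geq 2+h_{-1}(b)\geq 2$. So $e_i(b)=1$ for some $i\in\{0,\dots,q-1\}$. The wall $\bar b\inv m_i$ lies in a finite set independent of $k$. By Lemma~\ref{lemma prefix}, the simple element $\bw^b$ has a divisor $u$ which crosses this wall and whose length is bounded independently of $k$. Then $bu$ belongs to $M(\bw)$, and it divides $b\bw^b=\bw b$, hence a power of $\bw$. Its length is bounded independently of $k$, and $h_i(bu)=h_i(b)+1$.

Starting from $b=1$ and repeating this construction $q(q+1)/2+1$ times, we contradict \eqref{eq bound} for large $k$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm shorten}.}
We keep the above notation, and discard the finitely many $k$ excluded by Proposition~\ref{prop wild}. As $w_k$ is not cyclically reduced, some orbit $O$ satisfies $f_O(1)>\min f_O$. By Proposition~\ref{prop wild}, the walls of $O$ are tame. Hence $O$ and the function $f_O$ are the same for all $k$.

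Choose $t\in(0,1)$ such that all the operators $T_k=1+tw_k$ are invertible. Choose $x$ in the open fundamental chamber so that Proposition~\ref{prop smoothing} applies to every $w_k$. The restriction of $T_k^rx$ to $U$ does not depend on $k$. So there is an integer $r$, independent of $k$, such that $f_O$ is minimal at the chamber of $T_k^rx$.

Fix a large $k$, write $w=w_k$, and let $v_l$ be the chamber of $T_k^lx$. By \eqref{eq decrease}, we have $\ell(v_r\inv wv_r)<\ell(w)$. Let $r'\leq r$ be the first index such that $\ell(v_{r'}\inv wv_{r'})<\ell(w)$. The element $u_l=v_l\inv v_{l+1}$ is a prefix of $v_l\inv wv_l$. By induction on $l<r'$, conjugating $\bw$ by $\bu_0\cdots\bu_{l-1}$ gives the simple lift of $v_l\inv wv_l$. Consequently $b=\bu_0\cdots\bu_{r'-1}$ satisfies
$$b\in M(\bw),\qquad b\pre\bw^r,\qquad \bw^b\textrm{ is not simple.}$$
By \eqref{eq count}, there is a wall $m$ with $\nu_m(\bw b)-\nu_m(b)\geq 2$.

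The element $b$ may be very long, and it remains to shorten it. Both $b$ and $\bw b$ divide $\bw^{r+1}$. By Proposition~\ref{prop wild}, $\bw^{r+1}$ crosses each wild wall at most once, so $m$ is tame. Moreover, $\bw^{r+1}$ has $(r+1)|F|$ crossings of tame walls, all in $F\cup gF\cup\dots\cup g^rF$. Hence the sequence of tame walls crossed by a word for $b$ belongs to a finite list independent of $k$.

Apply Lemma~\ref{lemma sliding}, with $\TTT$ the set of tame walls, and then Lemma~\ref{lemma truncation}. We obtain $b'\in M(\bw)$ with $b'\pre b$, whose length is bounded independently of $k$, and which crosses every tame wall as often as $b$ does. This applies in particular to $m$ and $w\inv m$, so $\bw^{b'}$ is not simple by \eqref{eq count}. For large $k$ this contradicts Lemma~\ref{lemma stable}.

This proves the first assertion of the theorem. The second follows, since the lengths of conjugate elements have the same parity.
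\hspace{\fill}$\Box$

\section{Counting rotations}\label{section rotations}

This section contains the proofs of Theorem~\ref{thm rotations} and Corollary~\ref{cor conjugacy}. For the first part of the theorem, we show that passing to midpoints in the Davis complex contracts, at a uniform rate, the distance to all the walls that are crossed too often.

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm rotations}(1).}
Let $v_0=1$ and pick a base point $x_0\in|v_0|$, independently of $w$. Inductively, let $x_{k+1}$ be the midpoint of $x_k$ and $wx_k$, and choose $v_{k+1}\in[v_k,wv_k]$ with $x_{k+1}\in|v_{k+1}|$, which is possible by \S\ref{subsection Davis}. Then $v_k\inv wv_k$ is obtained from $w$ by $k$ rotations.

Let $H$ be an admissible half-space, with complement $H^c$. Set
$$\psi_k(i)=\begin{cases}\dist(w^ix_k,|H^c|)&\textrm{if $w^jv_k\notin H$ for some $j>i$,}\\ 0&\textrm{otherwise.}\end{cases}$$
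By Lemma~\ref{lemma admissible}(2), the function $\psi_k$ has a zero among any $d+1$ consecutive integers, and $\psi_0\leq d\cdot\dist(x_0,wx_0)$. We claim that
\begin{equation}\label{eq average}
\psi_{k+1}(i)\leq\tfrac12\big(\psi_k(i)+\psi_k(i+1)\big).
\end{equation}
We may assume that $w^jv_{k+1}\notin H$ for some $j>i$. Since $H$ contains the interval between any two of its chambers, $w^{j'}v_k\notin H$ for some $j'\in\{j,j+1\}$. Then $\psi_k(i)$ and $\psi_k(i+1)$ are the distances from $w^ix_k$ and $w^{i+1}x_k$ to $|H^c|$; if $j'=i+1$, the second distance is $0$. So \eqref{eq average} follows from the convexity of the distance to a convex subset of a $\CAT$ space.

Applying \eqref{eq average} $d$ times, we get
$$\psi_{k+d}(i)\leq 2^{-d}\sum_{j=0}^d\binom dj\psi_k(i+j)\leq(1-2^{-d})\sup\psi_k.$$
As $\dist(x_0,wx_0)$ is at most a constant times $\ell(w)$, there is some $k=O(\log(\ell(w)+2))$ such that $\psi_k\leq 1$ for every admissible $H$. Set $v=v_k$.

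Call an admissible half-space $H$ \emph{bad} if $v\in H$ and $wv\notin H$. In that case $\dist(x_k,|H^c|)=\psi_k(0)\leq 1$, so the wall of $H$ meets the ball of radius $1$ about $x_k$. The number of bad half-spaces is therefore bounded by a constant $\kappa$.

Let $O$ be an orbit of walls, and let $H$ be an admissible half-space bounded by a wall of $O$. Suppose that $n_O$ of the half-spaces $w^iH$ are bad. The sequence $(w^iv)_i$ alternately leaves and enters $H$. So $f_O(v)\leq 2n_O$, unless $O$ is infinite and $f_O(v)=2n_O+1$, in which case $\min f_O=1$. In both cases $f_O(v)-\min f_O\leq 2n_O$. Summing over $O$, we see that $\ell(v\inv wv)$ exceeds the minimal length in the conjugacy class by at most $2\kappa$. By Theorem~\ref{thm shorten}, a bounded number of further cyclic shifts produces a cyclically reduced element.
\hspace{\fill}$\Box$

\medskip

For the second part we treat affine and indefinite groups separately.

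\begin{lemma}\label{lemma affine}
If $W$ is irreducible affine, the number of cyclically reduced elements in a conjugacy class is bounded by a constant.
\end{lemma}
\begin{proof}
Let $W=\Lambda\rtimes W_0$ act on a Euclidean space, whose origin is a special vertex of the fundamental alcove. The walls are the hyperplanes $\la a,\cdot\ra=j$, where $j\in\ZZ$ and $a$ ranges over a finite root system $\Phi_0$. Let $w$ be cyclically reduced, and write $wz=\sigma z+\mu$ with $\sigma\in W_0$ and $\mu\in\Lambda$. Decompose $\mu=\mu_0+\mu_1$, where $\sigma\mu_0=\mu_0$ and $\mu_1\in\im(\sigma-1)$. The conjugacy class of $w$ determines $\mu_0$ up to the action of $W_0$. Since $\Lambda$ is a lattice, it suffices to bound the norm of $\mu_1$ by a constant.

The walls $\la a,\cdot\ra=j$ with $\la a,\mu_0\ra=0$ form a $\la w\ra$-invariant set $\TTT$. Choose a point $z$ with $wz=z+\mu_0$, and an alcove $v$ whose closure contains $z$. A wall of $\TTT$ separating $v$ from $wv$ must contain $z$, so there are at most $|\Phi_0|$ such walls. By Corollary~\ref{corollary simultaneous}, at most $|\Phi_0|$ walls of $\TTT$ separate $1$ from $w$. Hence $\la a,\mu_1\ra=\la a,\mu\ra$ is bounded by a constant for every $a\in\Phi_0$ orthogonal to $\mu_0$. As $\sigma$ is a product of reflections fixing $\mu_0$, the span of these roots $a$ contains $\im(\sigma-1)$. The bound on $\mu_1$ follows.
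\end{proof}

In the next three lemmas, \emph{$W$ is irreducible and neither finite nor affine, and $w$ is cyclically reduced with $\Pc(w)=W$}. In particular, $w$ has infinite order. Forward roots exist: otherwise, by Corollary~\ref{corollary simultaneous}, all walls of $\NNN(w)$ would be periodic, and $\ell(w^i)$ would be bounded.

\begin{lemma}\label{lemma not periodic}
The periodic roots are the roots of a finite parabolic subgroup $P$, which is the largest one normalised by $w$. If $\beta$ is forward and $\alpha$ is not periodic, then the sequence $i\mapsto(\alpha,w^i\beta)$ is not periodic.
\end{lemma}
\begin{proof}
Fix a forward root $\beta$, and let $\Psi$ be the set of roots $\alpha$ for which $i\mapsto(\alpha,w^i\beta)$ is periodic. This set is $\la w\ra$-invariant and contains the periodic roots. We claim that it is finite.

The span of $\Psi$ is spanned by finitely many of its elements, so these sequences have a common period $p$. By (R2), after replacing $p$ by a multiple, we may assume that $\partial\beta$ and $w^p\partial\beta$ do not cross. The half-spaces $H_\beta$ and $H_{w^p\beta}$ both contain $w^i$ for $i\ll 0$, and neither contains $w^i$ for $i\gg 0$. So they are nested. By (R4), a $W$-translate $\gamma$ of one of the nonzero vectors $\pm(w^p\beta-\beta)$ has nonnegative coefficients and satisfies $(\gamma,\alpha_s)\leq 0$ for all $s$. The roots orthogonal to $\gamma$ are then those of $W_I$, where $I=\{s\mid(\gamma,\alpha_s)=0\}$. We have $I\neq S$, since an irreducible Coxeter system with a nonzero nonnegative vector in the radical is affine.

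As $\Psi$ is orthogonal to $w^p\beta-\beta$, the smallest parabolic subgroup $Q$ containing the reflections of $\Psi$ is proper. It is normalised by $w$. If $Q$ were infinite, $w$ would normalise the product of its infinite components. By \S\ref{subsection parabolic} and the irreducibility of $W$, the element $w$ would then lie in a proper parabolic subgroup, which is not the case. So $Q$ is finite, and the claim is proved.

Hence $\Psi$ is exactly the set of periodic roots. All roots of a finite parabolic subgroup normalised by $w$ are periodic, so we may take $P=Q$.
\end{proof}

Let $N_0\geq 1$ be a constant such that $w^{N_0}$ fixes every periodic root. It exists because $|P|$ is bounded by a constant. Let $c$ be the number of values in (R1), and set $N=c^{|S|}+|S|$. Let $R$ be the least multiple of $N_0$ with $R\geq N+N_0$.

For $v\in\CMin(w)$ and a forward root $\beta$, Corollary~\ref{corollary simultaneous} provides an integer $\tau_v(\beta)$ such that $v\inv w^i\beta>0$ if and only if $i\geq\tau_v(\beta)$. Thus $v\in H_\beta$ if and only if $\tau_v(\beta)\leq 0$. We have $\tau_v(w\beta)=\tau_v(\beta)-1$ and $\tau_{wv}(\beta)=\tau_v(\beta)+1$.

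\begin{lemma}\label{lemma offset}
Let $e,v\in\CMin(w)$ and $\delta=\tau_v-\tau_e$. Then $|\delta(\alpha)-\delta(\beta)|\leq N$ for all forward roots $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
The function $\delta$ is constant on $\la w\ra$-orbits, so we may assume that $\tau_e(\alpha)=\tau_e(\beta)=0$. By the Cayley--Hamilton theorem, the sequence $(\alpha,w^i\beta)$ satisfies a linear recurrence of order $|S|$, which can be run in both directions. If its terms of index $1,\dots,N$ all lay in $(-1,1)$, then two blocks of $|S|$ consecutive terms would coincide. The sequence would be periodic, contrary to Lemma~\ref{lemma not periodic}.

So $\partial\alpha$ does not cross $w^i\partial\beta$ for some $i\in\{1,\dots,N\}$. As in the previous proof, one of the forward roots $\alpha$ and $w^i\beta$ dominates the other. A dominating root has the smaller value of $\tau_y$, for every $y\in\CMin(w)$. Since $\tau_e(w^i\beta)=-i<\tau_e(\alpha)$, it is $w^i\beta$ that dominates $\alpha$. Hence $\tau_v(\beta)-i\leq\tau_v(\alpha)$, and $\delta(\beta)\leq\delta(\alpha)+N$. We conclude by symmetry.
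\end{proof}

Say that two chambers lie in the same {\bf fibre} if no periodic wall separates them. There are $|P|$ fibres, and $w^{N_0}$ preserves each of them. We use \cite[Theorem~C(2)]{Mar25}, which states that there is some $e\in\CMin(w)$ of minimal length in $Pe$ such that $e\inv Pe$ is standard. Applied to the cyclically reduced conjugates of $w$, it shows that every fibre meeting $\CMin(w)$ contains a chamber $e\in\CMin(w)$ with $e\inv Pe$ standard.

\begin{lemma}\label{lemma fibre}
Let $e,v\in\CMin(w)$ lie in the same fibre, and assume that $e\inv Pe$ is standard. Then $v\inv wv$ is obtained from $e\inv we$ by at most $R$ rotations.
\end{lemma}
\begin{proof}
After conjugating, we may assume that $e=1$ and $P=W_I$. Multiplying $v$ on the left by a power of $w^{N_0}$ changes neither its fibre nor $v\inv wv$. By Lemma~\ref{lemma offset}, we may therefore assume that $0\leq\tau_v-\tau_1\leq R$.

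A non-periodic root with equal limit signs has the same constant sign at all chambers of $\CMin(w)$. Hence $\NNN(v)$ consists of the walls of the forward roots $\beta$ with $\tau_1(\beta)\leq 0<\tau_v(\beta)$. Likewise, $\NNN(w^R)$ consists of those with $-R<\tau_1(\beta)\leq 0$. In particular, $v$ is a prefix of $w^R$.

A wall separating $v$ from $wv$ is periodic, or is the wall of a forward root $\beta$ with $\tau_v(\beta)=0$. So it does not belong to $\NNN(v)$. Therefore
$$\ell(wv)=\ell(v)+\ell(v\inv wv)=\ell(w)+\ell(v).$$
Thus $\bw\bv$ is simple and divisible by $\bv$, that is, $\bv\in M(\bw)$.

Next write $w=yn$ with $y\in W_I$ and $n\in N_I$. The set $\NNN(w)$ contains $\ell(y)$ periodic walls, and its other walls are those of the forward roots with $\tau_1=0$, one in each orbit. So there are $\ell(n)$ orbits of forward roots, and $\ell(w^R)=R\ell(n)$. Since $w^R$ fixes the roots of $W_I$, it belongs to $N_I\cap W_In^R$, and so $w^R=n^R$. It follows that $\bn^R$ is the simple lift of $w^R$, whence $\bv\pre\bn^R$. In $A^+$ we have $\bw=\mathbf{y}\bn$, and for each $s\in I$ we have $s\bn=\bn s'$ for some $s'\in I$. Hence $\bn^R\pre\bw^R$.

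By Lemma~\ref{lemma spelling}, $\bw^{\bv}$ is obtained from $\bw$ by $R$ rotations in $A^+$. All intermediate elements are simple, because they have length $\ell(w)$ and project to conjugates of $w$. So these rotations project to rotations in $W$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm rotations}(2).}
Let $w$ be cyclically reduced, and let $J$ be the set of generators occurring in its reduced expressions. A cyclic shift that changes $w$ is a conjugation by an element of $J$, and it preserves $J$. It affects only the component of $w$ in one irreducible factor of $W_J$, and a rotation of such a component is a rotation of $w$. We may therefore treat the factors one at a time, and assume that $W$ is irreducible and $J=S$. Then $\Pc(w)=W$ by \S\ref{subsection parabolic}.

A shortest sequence of cyclic shifts from $w$ to $w'$ passes through distinct cyclically reduced conjugates of $w$. Its length is thus bounded by a constant if $W$ is finite, and also if $W$ is affine by Lemma~\ref{lemma affine}.

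In the remaining case, the sequence corresponds to a gallery in $\CMin(w)$ from $1$ to a chamber $v$ with $w'=v\inv wv$. Join two fibres by an edge if they contain adjacent chambers of $\CMin(w)$. The fibres of $1$ and $v$ are then connected by a path with at most $|P|$ vertices. Each edge of this path is realised by one cyclic shift. Among cyclically reduced elements, a rotation can be undone by a rotation. So by Lemma~\ref{lemma fibre}, the conjugates of $w$ attached to two chambers of $\CMin(w)$ in the same fibre differ by at most $2R$ rotations. Altogether, $|P|(2R+1)$ rotations suffice.
\hspace{\fill}$\Box$

\medskip
\noindent
{\bf Proof of Corollary~\ref{cor conjugacy}.}
Each $u_i$ can be transformed into a cyclically reduced element by $O(\log n)$ rotations, by Theorem~\ref{thm rotations}(1), or by $O(n)$ cyclic shifts, by Theorem~\ref{thm shorten}. By \cite[Proposition~A, Theorem~B and the comment following it]{Mar25}, two conjugate cyclically reduced elements are connected, through cyclically reduced elements, by cyclic shifts and a number of flips bounded by a constant. By Theorem~\ref{thm rotations}(2), each block of consecutive cyclic shifts can be replaced by a bounded number of rotations. A rotation of a cyclically reduced element of length at most $n$ is in turn a sequence of at most $n$ cyclic shifts. This proves (1).

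Property $\Cent$ passes to conjugates, and flips fix the elements that have it. In a conjugacy class containing a straight element, any two cyclically reduced elements are connected by cyclic shifts alone \cite[Theorem~A(3)]{Mar21}. This proves (2). Finally, (3) follows from (1), since cyclic shifts and flips are conjugations by elements of bounded length.
\hspace{\fill}$\Box$

\section{Straight elements and regular languages}\label{section straight}

\noindent
{\bf Proof of Proposition~\ref{prop straight}.}
The condition is clearly necessary. If $w$ is not straight, some power of $\bw$ crosses a wall twice, so some sign sequence at $1$ is not monotone. By Lemma~\ref{lemma admissible}(3), there are a wall $m$ and an integer $j\in\{1,\dots,d\}$ such that $m$ and $w^{-j}m$ both belong to $\NNN(w)$. Then $\nu_m(\bw^{d+1})\geq 2$, and so $\ell(w^{d+1})<(d+1)\ell(w)$.
\hspace{\fill}$\Box$

\medskip

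Brink and Howlett \cite{BH93} proved that the reduced words form a regular language, and that so do the ShortLex normal forms. For $k\geq 0$, let $\DDD_k$ be the set of words in $S$ whose length exceeds that of the element they represent by at least $2k$.

\begin{lemma}\label{lemma defect}
Each language $\DDD_k$ is regular.
\end{lemma}
\begin{proof}
The language $\DDD_0$ contains all words. Let $\mathcal E$ be the set of non-reduced words $s\omega s'$ (with $s,s'\in S$) such that $s\omega$ and $\omega s'$ are reduced. It is regular. Every non-reduced word has a factor in $\mathcal E$, and by the deletion condition a word $s\omega s'\in\mathcal E$ represents the same element as $\omega$. Hence $\DDD_{k+1}$ consists of the words $\omega_1s\omega s'\omega_2$ with $s\omega s'\in\mathcal E$ and $\omega_1\omega\omega_2\in\DDD_k$. It is recognised by a nondeterministic automaton that guesses the positions of $s$ and $s'$ and runs automata for $\mathcal E$ and $\DDD_k$ in parallel.
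\end{proof}

\noindent
{\bf Proof of Corollary~\ref{cor regular}.}
Let $K$ be as in Theorem~\ref{thm shorten}. An element is cyclically reduced if and only if no conjugator of length at most $K$ makes it shorter. So a word $\omega$ is a reduced expression of a cyclically reduced element if and only if
$$s_j\cdots s_1\,\omega\,s_1\cdots s_j\notin\DDD_{j+1}\quad\textrm{for all $0\leq j\leq K$ and $s_1,\dots,s_j\in S$.}$$
By Lemma~\ref{lemma defect}, this is a finite conjunction of regular conditions.

By Proposition~\ref{prop straight}, $\omega$ is a reduced expression of a straight element if and only if $\omega^{d+1}$ is reduced. This depends only on the image of $\omega$ in the finite syntactic monoid of the language of reduced words, so it is a regular condition too.

Intersecting either language with that of ShortLex normal forms, we obtain a regular language containing exactly one reduced word for each element concerned. Its growth series is rational.
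\hspace{\fill}$\Box$

\begin{remark}\label{remark computable}
Whether $w$ is $k$-stable depends only on the differences $\ell(v\inv wv)-\ell(w)$ for $\ell(v)\leq k$. By Lemma~\ref{lemma defect}, the reduced expressions of $k$-stable elements therefore form a regular language. An automaton for it can be constructed from that of Brink and Howlett. One can thus search for the least $k$ such that every $k$-stable element is $(k+1)$-stable, and the search terminates by Theorem~\ref{thm shorten}. For this $k$, every cyclic shift of a $k$-stable element is $k$-stable and has the same length. So $k$-stable elements cannot be shortened by any sequence of cyclic shifts, and are cyclically reduced. Hence $k$ is the least admissible constant in Theorem~\ref{thm shorten}.
\end{remark}

\end{document}
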